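\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ab}[1]{\mathbf{#1}}
\newcommand{\vb}[1]{\boldsymbol{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uli}[1]{\underline{#1}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\wt}{\operatorname{wt}}

\title[Equations in supernilpotent algebras]{Solving equations in
supernilpotent algebras without coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
E.\ Aichinger proved that a solvable system of $s$ polynomial equations over a
finite supernilpotent algebra $\ab{A}$ in a congruence modular variety has a
solution in which at most
\[ s\,|A|^{\log_2(\mu)+\log_2(|A|)+1} \]
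variables differ from a prescribed element; here $\mu$ bounds the arities of the
fundamental operations. We give a short proof that needs neither coordinates on
$\ab{A}$ nor polynomials over a field. It is an induction on the nilpotency class
$c$, and its step comes from multiplying out one product in a group algebra.
The proof also lowers the bound to $2s\mu^{c-1}(|A|-1)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We are concerned with deciding whether $s$ equations
$f_i(x_1,\ldots,x_n)\approx g_i(x_1,\ldots,x_n)$ have a common solution in a fixed
finite algebra $\ab{A}$. Both sides of each equation are built from variables,
elements of $A$, and the fundamental operations; the functions $A^n\to A$ that
arise in this way form the set $\Pol_n(\ab{A})$. Given $z\in A$, let the
\emph{weight} $\wt_z(\vb{y})$ of $\vb{y}\in A^n$ be the number of its entries that
differ from $z$. If every solvable system of $s$ equations has a solution of
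bounded weight, then trying all tuples of such weight decides solvability in
polynomial time.

For one equation, bounds of this kind were derived from Ramsey's Theorem, first
for nilpotent groups and rings \cite{GR,Ho}, and then for supernilpotent algebras
in congruence modular varieties \cite{IK,Ko}. For the latter algebras,
Aichinger \cite[Theorems~10 and~11]{Ai} proved that weight $sd$ suffices for $s$
equations, where
\[ d:=|A|^{\log_2(\mu)+\log_2(|A|)+1} \]
and $\mu$ bounds the arities of the fundamental operations. He expands the prime
power factors of $\ab{A}$ by elementary abelian groups, bounds the supernilpotency
degree of the expansions (both steps are results of \cite{AiFS}), decomposes
polynomial functions into absorbing components, and applies a theorem of
K\'arolyi and Szab\'o \cite{KS}.

The simplest earlier proof known to us, and the closest to ours, is that of
Kawa{\l}ek and Krzaczkowski \cite{KK}. It is written for one equation over an
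algebra of order $p^\alpha$ and gives the bound $\mu^\alpha|A|$. They decompose
$\ab{A}$ along a maximal chain of congruences, use the simplicity of the resulting
modules to identify $A$ with $\Z_p^\alpha$, and interpolate each coordinate of a
polynomial function by a reduced polynomial over $\Z_p$. They then solve a
recursion linking the degrees on the different levels, merge the coordinates by
Fermat's Theorem, and select a maximal monomial.

Both proofs need coordinates because they attach a degree to the \emph{values} of
a function. In this note, we attach it to the \emph{fibres}. The resulting
number, which we call the width, is defined for mappings into arbitrary sets. It
bounds the weight needed to attain a value (Lemma~\ref{lem:weight}), and it is
subadditive under composition with any function whatsoever, so the nonlinear part
of an operation need not be interpolated or otherwise examined. The only
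further ingredient is a rule for long sums in an abelian $p$-group
(Lemma~\ref{lem:rules}). This group need not be elementary, and hence we can
factor out the whole center at once and carry a single number through the
induction. We obtain Aichinger's theorems with all their bounds
(Theorems~\ref{thm:main} and~\ref{thm:systems}), and the nilpotency class takes the
place of $\alpha$ in the exponent of $\mu$. Two features are taken over from
\cite[Lemma~3.1]{KK}: the induction along central extensions, and the expansion of
the abelian component of a polynomial function into a sum. The origins of the
other ideas are given where they are used.

It remains to state what we use about the algebras themselves; for definitions,
see \cite{FM,AMu}. We call an algebra \emph{$c$-nilpotent} if it is nilpotent of
class at most $c$, so the $0$-nilpotent algebras are those with one element. Two
classical structure theorems are needed, and \cite{KK} starts from them as well.
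Let $\ab{A}$ be an algebra in a congruence modular variety.
\begin{enumerate}
\item[(S1)] If $\ab{A}$ is finite and supernilpotent, and its fundamental
operations have bounded arity, then it is isomorphic to a direct product of
nilpotent algebras of prime power order. (This is \cite[Theorem~3.14]{Ke}; see
\cite[Lemma~2.4]{AiFS} for the translation of its hypothesis.)
\item[(S2)] Let $\ab{B}$ be the quotient of $\ab{A}$ by its center. Then there is
an abelian group $M$ such that, up to isomorphism, $A=M\times B$ and every
fundamental operation $\omega$ has the form
\begin{multline*}
\omega^{\ab{A}}\bigl((m_1,b_1),\ldots,(m_r,b_r)\bigr)\\
=\Bigl(\,\sum_{j=1}^r\lambda_j(m_j)+T(b_1,\ldots,b_r),\
\omega^{\ab{B}}(b_1,\ldots,b_r)\Bigr),
\end{multline*}
where the endomorphisms $\lambda_j$ of $M$ and the mapping $T:B^r\to M$ depend on
$\omega$. (This is \cite[Proposition~7.1]{FM}, combined with the fact that abelian
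algebras in such varieties are affine \cite{He}.)
\end{enumerate}
Recall also that for $c\ge1$, the algebra $\ab{A}$ is $c$-nilpotent if and only if
its quotient by the center is $(c-1)$-nilpotent.

\section{An argument of Olson}

Let $p$ be a prime. For a statement $P$, we let $[P]\in\Z_p$ be $1$ if $P$ holds
and $0$ otherwise, and we put $\uli{n}:=\{1,\ldots,n\}$. The next lemma says that,
modulo $p$, a long sum can be tested by looking at few summands at a time. Its
proof is the group algebra argument of Olson \cite{Ol}; expansions of this type
also appear in \cite[Section~4]{AMo}.

\begin{lemma}\label{lem:olson}
Let $M$ be a finite abelian $p$-group, let $b\in M$, and let $N\in\N$. Then the
function $(m_1,\ldots,m_N)\mapsto[m_1+\cdots+m_N=b]$ from $M^N$ to $\Z_p$ is a sum
of functions each of which depends on at most $|M|-1$ arguments.
\end{lemma}

\begin{proof}
Let $q:=|M|$. The group algebra $\Z_p[M]$ has a basis $(\tau_m)_{m\in M}$ with
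$\tau_m\tau_{m'}=\tau_{m+m'}$. The elements $\delta_m:=\tau_m-1$ span its
augmentation ideal $R$, which has dimension $q-1$. The algebra is commutative of
characteristic $p$, so $\delta_m^q=\tau_{qm}-1=0$, and $R$ is nilpotent. Hence the
dimensions of $R,R^2,\ldots$ drop strictly until they reach $0$, and $R^q=0$.
Therefore
\[
\tau_{m_1+\cdots+m_N}=\prod_{i=1}^N(1+\delta_{m_i})
=\sum_{I\subseteq\uli{N},\ |I|<q}\ \prod_{i\in I}\delta_{m_i}.
\]
Now compare the coefficients of $\tau_b$.
\end{proof}

\section{The width of a mapping}

We fix a prime $p$, a finite nonempty set $A$, and $n\in\N$. For $k\in\N_0$, let
$V_k$ be the vector space spanned by those functions $A^n\to\Z_p$ that depend on
at most $k$ arguments. Then $V_kV_l\subseteq V_{k+l}$, and $V_n$ contains all
functions. (The members of $V_k$ are said to have absorbing degree at most $k$ in
\cite{Ai}, and junta-degree at most $k$ in \cite{ASS}.)

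\begin{definition}
Let $u$ be a mapping from $A^n$ into any set. Its \emph{width} $\wid(u)$ with
respect to $p$ is the least $k\in\N_0$ such that for every $b$, the function
$[u=b]:\vb{x}\mapsto[u(\vb{x})=b]$ lies in $V_k$.
\end{definition}

For example, a mapping that depends on at most one argument has width at most~$1$.

\begin{lemma}\label{lem:rules}
Let $u_1,\ldots,u_N$ be mappings defined on $A^n$.
\begin{enumerate}
\item\label{it:comp} For every mapping $\psi$ defined on the product of their
ranges, we have $\wid(\psi(u_1,\ldots,u_N))\le\wid(u_1)+\cdots+\wid(u_N)$.
\item\label{it:sum} If all $u_i$ map into a finite abelian $p$-group $M$, then
$\wid(u_1+\cdots+u_N)\le(|M|-1)\max_i\wid(u_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\varphi$ has values in $\Z_p$, then
\[
\varphi(u_1,\ldots,u_N)=\sum_{b_1,\ldots,b_N}\varphi(b_1,\ldots,b_N)
\prod_{i=1}^N[u_i=b_i]\ \in\ V_{\wid(u_1)+\cdots+\wid(u_N)},
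\]
where $b_i$ runs through the range of $u_i$. Taking $\varphi:=[\psi=b]$
gives~\eqref{it:comp}. By Lemma~\ref{lem:olson}, $[u_1+\cdots+u_N=b]$ is a sum of
$\Z_p$-valued functions of at most $|M|-1$ of the $u_i$, and the same formula,
applied to each of these, gives~\eqref{it:sum}.
\end{proof}

The link between width and weight is the cancellation that underlies Chevalley's
Theorem with restricted variables (cf.\ \cite{Br}, \cite[Lemma~1]{Ai}).

\begin{lemma}\label{lem:weight}
Let $u$ be a mapping defined on $A^n$, let $z\in A$, and let $\vb{a}\in A^n$. Then
there is $\vb{y}\in A^n$ with $u(\vb{y})=u(\vb{a})$ and $\wt_z(\vb{y})\le\wid(u)$.
\end{lemma}

\begin{proof}
For $I\subseteq\uli{n}$, let $\vb{a}^{(I)}$ arise from $\vb{a}$ by changing all
entries outside $I$ to $z$. Let $h:=[u=u(\vb{a})]$, and choose a minimal set $J$
with $h(\vb{a}^{(J)})=1$. Then
\[
\sum_{I\subseteq J}(-1)^{|I|}\,h(\vb{a}^{(I)})=(-1)^{|J|}\neq0.
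\]
If we replace $h$ by a function that ignores some argument $j\in J$, then this sum
vanishes, because the terms for $I$ and $I\cup\{j\}$ cancel when $j\notin I$. So
$h$ is not a sum of functions that depend on fewer than $|J|$ arguments. Thus
$|J|\le\wid(u)$, and we take $\vb{y}:=\vb{a}^{(J)}$.
\end{proof}

\section{Polynomial mappings}

From now on, $\mu\in\N$, and $\ab{A}$ is a finite algebra in a congruence modular
variety with no fundamental operation of arity greater than $\mu$. We begin with
prime power order.

\begin{theorem}\label{thm:width}
If $\ab{A}$ is $c$-nilpotent and $|A|$ is a power of $p$, then every
$f\in\Pol_n(\ab{A})$ has width at most $\mu^{c-1}(|A|-1)$ with respect to $p$.
\end{theorem}

\begin{proof}
We use induction on $c$. For $c=0$, the function $f$ is constant and has
width~$0$. For $c\ge1$, write $A=M\times B$ as in (S2). Then $M$ is a $p$-group,
and $\ab{B}$ is a $(c-1)$-nilpotent algebra of $p$-power order. We denote the
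components of each $f\in\Pol_n(\ab{A})$ by $f':A^n\to M$ and $f'':A^n\to B$. The
mapping $f''$ is a polynomial function of $\ab{B}$, evaluated at the
$B$-components of the arguments. Projecting each argument to $B$ does not increase
the width, so the induction hypothesis gives
\[ \wid(f'')\le k:=\mu^{c-2}(|B|-1). \]

We claim that $f'$ is a sum of mappings $A^n\to M$ of width at most $\mu k+1$. If
$f$ is a variable or a constant, then $f'$ itself has width at most $1$. If
$f=\omega(g_1,\ldots,g_r)$ and the claim holds for $g_1,\ldots,g_r$, then (S2)
gives
\[ f'=\lambda_1(g_1')+\cdots+\lambda_r(g_r')+T(g_1'',\ldots,g_r''). \]
By Lemma~\ref{lem:rules}\eqref{it:comp}, the last term has width at most $\mu k$,
and applying $\lambda_j$ to the summands of $g_j'$ one by one does not increase
their widths. This proves the claim. Now both parts of Lemma~\ref{lem:rules} yield
\begin{align*}
\wid(f)&\le\wid(f')+\wid(f'')\le(|M|-1)(\mu k+1)+k\\
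&\le\mu k|M|+|M|-1=\mu^{c-1}(|A|-|M|)+|M|-1\\
&\le\mu^{c-1}(|A|-1).\qedhere
\end{align*}
\end{proof}

The general case follows by treating the prime power factors separately. We
disregard one-element algebras, for which every tuple has weight $0$.

\begin{theorem}[cf.\ {\cite[Theorem~10]{Ai}}]\label{thm:main}
Let $\ab{A}$ be supernilpotent with $|A|\ge2$, and let $c$ be its nilpotency class.
Let $|A|=\prod_{i=1}^tp_i^{\alpha_i}$ be the prime factorization of its order, and
put
\[ w:=\sum_{i=1}^t\mu^{\min(c,\alpha_i)-1}(p_i^{\alpha_i}-1). \]
Let $F=(f_1,\ldots,f_s)$ with $f_1,\ldots,f_s\in\Pol_n(\ab{A})$, let $z\in A$, and
let $\vb{a}\in A^n$. Then some $\vb{y}\in A^n$ satisfies $F(\vb{y})=F(\vb{a})$ and
$\wt_z(\vb{y})\le sw$.
\end{theorem}

\begin{proof}
By (S1), after collecting the factors that belong to the same prime, we may assume
$\ab{A}=\prod_{i=1}^t\ab{A}_i$ with $|A_i|=p_i^{\alpha_i}$. Each $\ab{A}_i$ is
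$c$-nilpotent. It is also $\alpha_i$-nilpotent: by (S2), factoring a nontrivial
nilpotent algebra by its center leads to a proper divisor of its order.

Let $z_i\in A_i$ and $\vb{a}_i\in A_i^n$ be the components of $z$ and $\vb{a}$. The
mapping $F$ acts componentwise, and its $i$\,th component $F_i:A_i^n\to A_i^s$ is
an $s$-tuple of polynomial functions of $\ab{A}_i$. By Theorem~\ref{thm:width} and
Lemma~\ref{lem:rules}\eqref{it:comp}, the width of $F_i$ with respect to $p_i$ is at
most $s\mu^{\min(c,\alpha_i)-1}(p_i^{\alpha_i}-1)$. Lemma~\ref{lem:weight} provides
$\vb{y}_i\in A_i^n$ with $F_i(\vb{y}_i)=F_i(\vb{a}_i)$ and
$\wt_{z_i}(\vb{y}_i)\le\wid(F_i)$. The tuple $\vb{y}\in A^n$ with components
$\vb{y}_1,\ldots,\vb{y}_t$ satisfies $F(\vb{y})=F(\vb{a})$ and
$\wt_z(\vb{y})\le\sum_i\wt_{z_i}(\vb{y}_i)\le sw$.
\end{proof}

Let us check that this contains the three bounds of \cite[Theorem~10]{Ai}. With
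$q_i:=p_i^{\alpha_i}$ and $\ell:=\log_2(|A|)$, they are $s$ times the last three
members of the chain
\[
w\le\sum_{i=1}^t(\mu(q_i-1))^{\alpha_i-1}\alpha_i(p_i-1)
\le\mu^{-1}|A|^{\log_2(\mu)+\ell}\,\ell\le d.
\]
The first inequality holds term by term: for $\alpha_i=1$ both terms are $p_i-1$,
and for $\alpha_i\ge2$ we have $q_i-1\le(q_i-1)^{\alpha_i-1}$. For the second, bound
the $i$\,th term by $\mu^{\ell-1}q_i^{\ell}\,\ell$, and use
$\sum_iq_i^\ell\le|A|^\ell$ and $\mu^\ell=|A|^{\log_2(\mu)}$. The third holds since
$\ell\le|A|$. Moreover, $\sum_i(q_i-1)\le|A|-1$ and $c\le\max_i\alpha_i\le\ell$, and
thus
\begin{equation}\label{eq:2w}
2w\le2\mu^{c-1}(|A|-1)\le2|A|^{\log_2(\mu)+1}\le d.
\end{equation}

\section{Systems of equations}

As in \cite{Ai}, the length of a system is the total length of its terms, and
running time is the number of evaluations of fundamental operations.

\begin{theorem}[cf.\ {\cite[Theorem~11]{Ai}}]\label{thm:systems}
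Let $\ab{A}$ and $w$ be as in Theorem~\ref{thm:main}, let $z\in A$, and let
$s\in\N$. Every solvable system $f_1\approx g_1,\ldots,f_s\approx g_s$ of polynomial
equations over $\ab{A}$ in $n\ge1$ variables has a solution $\vb{y}$ with
$\wt_z(\vb{y})\le2sw\le sd$. Hence for fixed $\ab{A}$ and $s$, the solvability of a
system of length $m$ can be decided by testing $O(n^{2sw})$ assignments, in time
$O(m^{2sw+1})$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} to the $2s$ functions $f_1,g_1,\ldots,f_s,g_s$ and a
solution $\vb{a}$. They take the same values at the resulting $\vb{y}$ as at
$\vb{a}$, so $\vb{y}$ is a solution. Its weight is at most $2sw$, which is at most
$sd$ by~\eqref{eq:2w}. Every tuple of weight at most $2sw$ can be obtained from
$(z,\ldots,z)$ by choosing $2sw$ times a position and a value for it, so there are
at most $(n|A|)^{2sw}$ such tuples. Each is tested in time $O(m)$, and we may assume
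$n\le m$.
\end{proof}

\section{Circuit satisfiability}

The algorithm only evaluates the two sides of each equation, and so it does not
matter how they are presented. A circuit over $\ab{A}$ computes a polynomial
function and is evaluated with one operation per gate. Thus we also recover
\cite[Theorem~12]{Ai}.

\begin{corollary}
Let $\ab{A}$ and $w$ be as in Theorem~\ref{thm:main}, and let $s\in\N$. Whether $s$
equations between circuits over $\ab{A}$ with $n$ inputs and altogether $m$ gates
have a common solution can be decided in time $O(n^{2sw}m)$.
\end{corollary}

\end{document}
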